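\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\ngo}{\mathfrak{n}} \nc{\spg}{\mathfrak{sp}}
\nc{\RR}{\mathbb{R}} \nc{\la}{\langle} \nc{\ra}{\rangle}
\nc{\unm}{\tfrac{1}{2}} \nc{\unc}{\tfrac{1}{4}}
\nc{\ad}{\operatorname{ad}} \nc{\tr}{\operatorname{tr}}
\nc{\Der}{\operatorname{Der}} \nc{\Ker}{\operatorname{Ker}}
\nc{\Diag}{\operatorname{Diag}} \nc{\Spec}{\operatorname{Spec}}
\nc{\grad}{\operatorname{grad}} \nc{\Ricci}{\operatorname{Ric}}
\nc{\ricci}{\operatorname{Rc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Symplectic curvature flow on almost abelian Lie groups]{An elementary approach to the symplectic curvature flow on almost abelian Lie groups}
\author{Claude}
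\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J. Lauret and C. Will described the solitons and the long-time behavior of the symplectic curvature flow on a class of almost abelian Lie groups. We give a short proof of their theorem which, starting from two standard curvature formulas, uses only linear algebra and basic ODE theory. Non-existence of solitons comes from one inequality, proved by completing squares, and existence from an explicit choice of inner product, with no geometric invariant theory. The inequality also excludes non-algebraic solitons in the non-nilpotent case, and shows that every left-invariant solution on an almost abelian Lie group is immortal.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The {\it symplectic curvature flow} (SCF) of Streets and Tian \cite{ST} extends the K\"ahler-Ricci flow to almost-K\"ahler structures $(\omega,g,J)$. In terms of the Chern-Ricci form $p$ and the Ricci tensor $\ricci$, it reads
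\begin{equation}\label{SCF}
\tfrac{\partial}{\partial t}\omega=-2p, \qquad
\tfrac{\partial}{\partial t}g=-2p^{1,1}(\cdot,J\cdot)-2\ricci^{2,0+0,2}.
\end{equation}
For left-invariant structures on a simply connected Lie group this is an ODE, whose maximal interval of existence we call $(T_-,T_+)$. As in \cite[Section 3.3]{LW}, a structure which moves only by scaling and automorphisms is called a {\it SCF-soliton} (see Section \ref{self}). The purpose of this paper is to simplify the proof of the main theorem of Lauret and Will \cite{LW}.

\subsection{Almost abelian solvmanifolds}\label{aa-intro}
Fix a euclidean space $(\ggo,g)$ with orthonormal basis $\{e_1,\dots,e_{2n}\}$ and an orthogonal complex structure $J$ such that $Je_1=e_{2n}$. Put
$$
\omega=g(J\cdot,\cdot), \qquad \ngo=\la e_1,\dots,e_{2n-1}\ra, \qquad \ngo_1=\la e_2,\dots,e_{2n-1}\ra.
$$
Given an operator on $\ngo=\RR e_1\oplus\ngo_1$ of the form
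\begin{equation}\label{formA}
A=\left[\begin{array}{c|c} a&v^t\\\hline 0&B\end{array}\right], \qquad a\geq 0, \quad v\in\ngo_1, \quad B\in\spg(\ngo_1,\omega),
\end{equation}
let $G_A$ be the simply connected Lie group with brackets $[e_{2n},X]=AX$ and $[X,Y]=0$ for $X,Y\in\ngo$. Then $(G_A,\omega,g)$ is almost-K\"ahler. We write $S(A)=\unm(A+A^t)$, and we exclude the flat case $A=0$ whenever we divide by $|A|$.

\begin{theorem}\label{main}\cite[Theorem 1.1]{LW}
The following hold when $v=0$.
\begin{itemize}
\item[(i)] If $A$ is semisimple or nilpotent, then some left-invariant metric compatible with $\omega$ makes $(G_A,\omega)$ a SCF-soliton. For $A$ semisimple, $(G_A,\omega,g)$ is itself a SCF-soliton if and only if $A$ is normal; for $A$ nilpotent, if and only if
\begin{equation}\label{crit}
[A,[A,A^t]]=-\frac{|[A,A^t]|^2}{|A|^2}A.
\end{equation}

\item[(ii)] For any other $A$, there is no SCF-soliton on $G_A$, algebraic or not, whatever the left-invariant symplectic form.

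\item[(iii)] The SCF starting at $(G_{A_0},\omega,g)$ is equivalent to
\begin{equation}\label{ODE}
A'=-\unm\left((\tr A)^2+\tr S(A)^2\right)A+\unm[A,[A,A^t]]-\tfrac{\tr A}{2}[A,A^t], \qquad A(0)=A_0.
\end{equation}

\item[(iv)] $T_+=\infty$ for all these solutions.

\item[(v)] Either the solution is a SCF-soliton or $|[A,A^t]|^2/|A|^4$ strictly decreases.

\item[(vi)] If $A_+$ is an accumulation point of $A(t)/|A(t)|$ as $t\to\infty$, then $(G_{A_+},\omega,g)$ is a SCF-soliton and a pointed limit of the rescaled solution. For $A_0$ non-nilpotent, $A_+$ is normal and its spectrum is a positive multiple of that of $A_0$.
\end{itemize}
\end{theorem}

\subsection{The proof and earlier work}
Most of the work in \cite[Section 4]{LW} goes into parts (i) and (ii), and this is where our argument differs.

Part (ii) involves all structures on $G_A$, including those with $v\ne0$. In \cite{LW}, the algebraic soliton condition is expanded into three nonlinear equations in $(a,v,B)$, which are solved by separate arguments for $a\ne0$ and $a=0$. We replace this analysis by the inequality
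\begin{equation}\label{key}
\la [A,A^t],Q_\ngo\ra\geq\unc|[A,A^t]|^2,
\end{equation}
valid for every $v$, where $Q$ is the operator driving the flow and $Q_\ngo$ is its $\ngo$-block. On a non-nilpotent soliton the left side vanishes, so $A$ is normal. Pairing a soliton equation with a moment map such as $[A,A^t]$ is a familiar device for homogeneous Ricci solitons; it is \eqref{key} that appears to be new. It gives (ii) without the algebraicity assumed in \cite{LW}, and (iv) without the hypothesis $v=0$ (Proposition \ref{immortal}).

For existence in part (i), \cite{LW} quotes the semisimple case and deduces the nilpotent case from real geometric invariant theory \cite{J,L1}. Another known route combines the Jacobson-Morozov theorem with conjugation to a Cayley triple (see \cite[Chapter 9]{CM} and \cite{SV}). We use neither and construct the metric directly. The ingredients are classical: polar decomposition, the splitting step in the theory of symplectic normal forms \cite{W,BC}, and the usual normalization of $\mathfrak{sl}_2$-modules, which also occurs in \cite{L1,LW}.

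Parts (iii)--(vi) rest in \cite{LW} on the bracket flow theorem \cite{L3}, the convergence theory of homogeneous manifolds \cite{L2} and Arroyo's work on the Ricci flow \cite{A}. Here the first reduces to a linear ODE and the second to writing down a coframe. The two monotonicity computations are Arroyo's, and we include them in full. The spectral argument in (vi) has a close analogue in \cite[Section 3.1]{NS}.

Theorem \ref{main} is proved in Sections \ref{aa}--\ref{sol}; Section \ref{further} is not needed for it. We do not reprove the independent results of \cite{LW} on examples in dimensions $4$ and $8$ (but see Remark \ref{ancient}).

\section{Preliminaries and notation}

Operators on a euclidean space carry the inner product $\la X,Y\ra=\tr XY^t$. We always write $M=M(A):=[A,A^t]$, which is symmetric and traceless. Cyclicity of the trace gives $\la[A,M],M\ra=0$ and
\begin{equation}\label{tr}
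\la[A,X],A\ra=-\la M,X\ra, \qquad\mbox{so that}\qquad \la M,A\ra=0, \quad \la[A,M],A\ra=-|M|^2.
\end{equation}
Moreover,
\begin{equation}\label{nil}
[X,A]=\lambda A, \quad \lambda\ne0 \qquad\Longrightarrow\qquad A \mbox{ is nilpotent},
\end{equation}
because $\lambda\tr A^j=\tr(A^{j-1}[X,A])=0$ for all $j\geq1$. On a $J$-invariant space, $X^{ac}:=\unm(X+JXJ)$ is the orthogonal projection of $X$ onto the operators anticommuting with $J$. It fixes the symmetric elements of the symplectic Lie algebra.

\subsection{SCF on Lie groups}
We take two formulas from the literature. The first is the Chern-Ricci form of a left-invariant structure \cite[Proposition 4.1]{V},
\begin{equation}\label{CR}
p(X,Y)=\unm\tr\ad(J[X,Y])-\unm\tr(J\ad[X,Y]).
\end{equation}
The second is the Ricci operator of $(G_A,g)$ relative to $\ggo=\ngo\oplus\RR e_{2n}$ \cite[(8)]{A},
\begin{equation}\label{Ric}
\Ricci=\Diag\left(\unm M-(\tr A)S(A),\;-|S(A)|^2\right).
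\end{equation}
Define $P$ by $p=\omega(P\cdot,\cdot)$ and set $Q:=P+\Ricci^{ac}$. With respect to $\omega$, the operator $P$ is self-adjoint and $\Ricci^{ac}$ is skew-adjoint. Since also $p^{1,1}(\cdot,J\cdot)=g(S(P)\cdot,\cdot)$, equation \eqref{SCF} becomes
\begin{equation}\label{SCFQ}
\omega'=-\omega(Q\cdot,\cdot)-\omega(\cdot,Q\cdot), \qquad g'=-g(Q\cdot,\cdot)-g(\cdot,Q\cdot).
\end{equation}

\subsection{Self-similar solutions}\label{self}
Following \cite{L3,LW}, we call $(\omega,g)$ a {\it SCF-soliton} if there are $c\in\RR$ and $D\in\Der(\ggo)$ such that
\begin{equation}\label{soliton}
P=cI+\unm(D-JD^tJ), \qquad S(Q)=cI+S(D).
\end{equation}
This says that $Q$ and $cI+D$ give the same right-hand sides in \eqref{SCFQ}. The solution is then $(1-2ct)(e^{-s(t)D})^*(\omega,g)$, with $s'=(1-2ct)^{-1}$ and $s(0)=0$. The soliton is {\it algebraic} if one can take $Q=cI+D$.

\section{Almost abelian solvmanifolds}\label{aa}

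Every almost-K\"ahler structure on a Lie algebra with an abelian ideal $\ngo$ of codimension one has the form described in Section \ref{aa-intro}. Indeed, take a unit normal $e_{2n}$ to $\ngo$ and set $e_1=-Je_{2n}$, $\ngo_1=\{e_1,e_{2n}\}^\perp$ and $A=\ad e_{2n}|_\ngo$. The condition $d\omega=0$ means that $\omega(AX,Y)+\omega(X,AY)=0$ on $\ngo$. As $\RR e_1$ is the kernel of $\omega|_\ngo$, this amounts to \eqref{formA}, where $a\geq0$ is arranged by the sign of $e_{2n}$. Note that a change of structure only multiplies the endomorphism $A$ of $\ngo$ by a nonzero scalar.

\subsection{Chern-Ricci and Ricci curvature}
Let $S_B=S(B)$, $K_B=B-S_B$ and $N=[B,B^t]-(vv^t)^{ac}$. We have $\tr A=a$, $|S(A)|^2=a^2+\unm|v|^2+|S_B|^2$ and
$$
M=\left[\begin{array}{c|c} |v|^2&(Bv-av)^t\\\hline Bv-av&[B,B^t]-vv^t\end{array}\right].
$$
For an operator $X$ on $\ngo\oplus\RR e_{2n}$, denote by $X_\ngo$ its upper left block. Since $Je_1=e_{2n}$, and since $[B,B^t]$ and $S_B$ anticommute with $J|_{\ngo_1}$, formula \eqref{Ric} gives
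$$
\Ricci^{ac}_\ngo=\left[\begin{array}{c|c} \unm(|v|^2+|S_B|^2)&(\unc Bv-\unm av)^t\\\hline \unc Bv-\unm av&\unm N-aS_B\end{array}\right].
$$
For $Z\in\ngo$ one has $\tr\ad JZ=a\la Z,e_1\ra$ and $\tr(J\ad Z)=-\la AZ,e_1\ra$. By \eqref{CR}, $p$ vanishes on $\ngo\times\ngo$ and $p(e_{2n},X)=\unm\la(A^2+aA)X,e_1\ra$ for $X\in\ngo$. Hence
$$
P_\ngo=\left[\begin{array}{c|c} -a^2&-(\unm B^tv+av)^t\\\hline 0&0\end{array}\right].
$$
The same formulas give
\begin{equation}\label{k}
\la Qe_{2n},e_{2n}\ra=-k, \qquad k:=a^2+\unm(|v|^2+|S_B|^2).
\end{equation}

\begin{lemma}\label{keylem}
$\la M,Q_\ngo\ra\geq\unc|M|^2$ for every $A$ as in \eqref{formA}.
\end{lemma}

\begin{proof}
We pair the matrices above block by block. Using $\la[B,B^t],S_B\ra=0$ for the first equality and $\la K_Bv,v\ra=0$ for the second, we get
\begin{align*}
2\la M,Q_\ngo\ra
&=|v|^2(|v|^2+|S_B|^2-2a^2)+2\la Bv-av,K_Bv-2av\ra+|N|^2+2a\la S_Bv,v\ra\\
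&=|v|^4+|Bv-av|^2+|N|^2+|K_Bv-av|^2+\left(|S_B|^2|v|^2-|S_Bv|^2\right)\\
&\geq|v|^4+|Bv-av|^2+|N|^2.
\end{align*}
The lower right block of $M$ is the orthogonal sum of $N$ and $(vv^t)^{ac}-vv^t$, and the latter has norm at most $|v|^2$. Thus $|M|^2\leq2|v|^4+2|Bv-av|^2+|N|^2$, and the lemma follows.
\end{proof}

\subsection{The case $v=0$}
Now $P=\Diag(-a^2,0,-a^2)$, and $\Ricci$ is also block diagonal. Thus $Q=\Diag(Q_\ngo,-k)$, where $Q_\ngo$ preserves $\RR e_1$ and acts on $\ngo_1$ as $\unm[B,B^t]-aS_B$. It follows that
\begin{equation}\label{AQ}
[A,Q_\ngo]=\unm[A,M]-\tfrac{a}{2}M, \qquad k=\unm\left((\tr A)^2+\tr S(A)^2\right).
\end{equation}
Define
$$
E=E(A):=[A,M]+\frac{|M|^2}{|A|^2}A,
$$
so that \eqref{crit} reads $E=0$. Normal matrices satisfy this equation.

\begin{lemma}\label{critlem}
If $v=0$ and $E=0$, then $A$ is normal or nilpotent and $(G_A,\omega,g)$ is an algebraic SCF-soliton.
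\end{lemma}

\begin{proof}
If $M\ne0$, then $A$ is nilpotent by \eqref{nil}, so $a=0$. In either case $aM=0$, and \eqref{AQ} becomes $[Q_\ngo,A]=\lambda A$ with $\lambda=|M|^2/(2|A|^2)$. For any operator $D$ preserving $\ngo$,
\begin{equation}\label{der}
D\in\Der(\ggo) \qquad\Longleftrightarrow\qquad [D_\ngo,A]=\la De_{2n},e_{2n}\ra A.
\end{equation}
Therefore $Q+(k+\lambda)I$ is a derivation.
\end{proof}

\section{Bracket flow}\label{BF}

Throughout this section $v=0$. By \eqref{AQ}, equation \eqref{ODE} can be written as
\begin{equation}\label{ODE2}
A'=-kA+[A,Q_\ngo]=\unm E-\tfrac{a}{2}M-\Big(k+\frac{|M|^2}{2|A|^2}\Big)A.
\end{equation}
It preserves the set of matrices \eqref{formA} with $v=0$, because $a'=-ka$ and $\spg(\ngo_1,\omega)$ is closed under brackets and transposition.

\begin{proof}[Proof of Theorem \ref{main}, (iii)]
Let $A(t)$ be the maximal solution of \eqref{ODE} and let $Q(t)$ be the operator of $(G_{A(t)},\omega,g)$. The solution of the linear equation $h'=-Q(t)h$, $h(0)=I$, is $h=\Diag(H,1/\rho)$, where $H'=-Q_\ngo H$ and $\rho'=-k\rho$. Both $A$ and $\rho HA_0H^{-1}$ solve the linear equation $X'=-kX+[X,Q_\ngo]$ with $X(0)=A_0$, so
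\begin{equation}\label{conj}
A(t)=\rho(t)H(t)A_0H(t)^{-1}, \qquad \rho(t)>0.
\end{equation}
This says that $h(t)$ is an isomorphism from the Lie algebra of $G_{A_0}$ to that of $G_{A(t)}$. The structure $(\omega(t),g(t)):=h(t)^*(\omega,g)$ on $G_{A_0}$ is therefore equivalent to $(G_{A(t)},\omega,g)$. Its operator is $h^{-1}Qh=-h^{-1}h'$, so it solves \eqref{SCFQ}.

The two maximal intervals agree: at a finite endpoint for \eqref{ODE} we have $|A(t)|\to\infty$, and $|A(t)|$ is a fixed multiple of the $g(t)$-norm of the Lie bracket of $G_{A_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (iv) and (v)]
By \eqref{tr}, the matrices $A$, $M$ and $E$ are pairwise orthogonal. Hence \eqref{ODE2} gives
\begin{equation}\label{norm}
(|A|^2)'=-2k|A|^2-|M|^2\leq0,
\end{equation}
so $A(t)$ stays bounded and $T_+=\infty$.

The derivative of $|M|^2$ in the direction $X$ is $4\tr(M[A,X^t])=-4\la[A,M],X\ra$. The function $F:=|M|^2/|A|^4$ therefore has $\grad F=-4E/|A|^4$, and
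\begin{equation}\label{F}
F'=-2|E|^2/|A|^4.
\end{equation}
Suppose that $E=0$ at some time $t_0$. Then $aM=0$ by Lemma \ref{critlem}, so $A'(t_0)\in\RR A(t_0)$. Since \eqref{ODE} is homogeneous, the whole solution lies on the ray through $A(t_0)$, and it is a soliton by Lemma \ref{critlem}. Otherwise $F'<0$ at all times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (vi)]
By \eqref{norm}, $(|A|^{-2})'$ is bounded, so $s(t):=\int_0^t|A|^2\to\infty$. In the time $s$, the matrix $U=A/|A|$ solves the autonomous equation
$$
\frac{dU}{ds}=\unm E(U)-\tfrac{\tr U}{2}M(U)
$$
on the unit sphere, and $dF/ds=-2|E(U)|^2$ along every trajectory of this equation. The trajectory through an accumulation point $A_+$ consists of accumulation points, at all of which $F$ equals $\lim_{t\to\infty}F(A(t))$. Hence $E(A_+)=0$, and Lemma \ref{critlem} shows that $(G_{A_+},\omega,g)$ is an algebraic soliton.

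To see it as a limit, realize each $G_A$ as $\ngo\times\RR$ with product $(x,r)(y,u)=(x+e^{rA}y,r+u)$. The left-invariant coframe $(e^{-rA}dx,dr)$ depends smoothly on $A$. Thus if $U(t_j)\to A_+$, the structures $(G_{U(t_j)},\omega,g)$ converge to $(G_{A_+},\omega,g)$ smoothly on compact subsets of $\ngo\times\RR$. They are equivalent to the structures $|A(t_j)|^2(\omega(t_j),g(t_j))$ on $G_{A_0}$.

Finally, $\rho/|A|$ is nondecreasing, by \eqref{norm} and $\rho'=-k\rho$. By \eqref{conj},
$$
\Spec U(t)=\frac{\rho(t)}{|A(t)|}\Spec A_0,
$$
and this spectrum lies in the closed unit disc. If $A_0$ is not nilpotent, then $\rho/|A|$ must have a finite limit $\ell>0$, and $\Spec A_+=\ell\Spec A_0$. In particular $A_+$ is not nilpotent, so it is normal by Lemma \ref{critlem}.
\end{proof}

\section{SCF-solitons}\label{sol}

\subsection{Necessary conditions}

\begin{proposition}\label{nec}
Let $(G_A,\omega,g)$ be a SCF-soliton, with $A$ as in \eqref{formA}.
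\begin{itemize}
\item[(a)] If $A$ is not nilpotent, then $A$ is normal.
\item[(b)] If $A$ is nilpotent and $v=0$, then $E=0$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Here $\ngo=\{X\in\ggo:\ad X\mbox{ is nilpotent}\}$, so $\ngo$ is preserved by all automorphisms, and hence by the derivation $D$ in \eqref{soliton}. By \eqref{der} and \eqref{nil}, $D_\ngo$ commutes with $A$. Since $M$ is symmetric and traceless, Lemma \ref{keylem}, \eqref{soliton} and \eqref{tr} give
$$
\unc|M|^2\leq\la M,Q_\ngo\ra=\la M,D_\ngo\ra=-\la[A,D_\ngo],A\ra=0.
$$

(b) By \eqref{conj}, $A(t)$ remains nilpotent, so $a=0$ and $|S(A)|^2=\unm|A|^2$. If $R$ denotes the scalar curvature, then \eqref{Ric} gives $|\Ricci|^2/R^2=F+1$. This ratio is constant on a self-similar solution, so $E=0$ by \eqref{F}.
\end{proof}

\subsection{Existence}

\begin{lemma}\label{exist}
Let $(V,\omega)$ be a real symplectic vector space and let $B\in\spg(V,\omega)$.
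\begin{itemize}
\item[(a)] If $B$ is semisimple, then $B$ is normal for some inner product compatible with $\omega$.
\item[(b)] If $B$ is nilpotent, then $[B,[B,B^t]]=-2B$ for some inner product compatible with $\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The real canonical form of $B$ provides an inner product $(\cdot,\cdot)$ for which $B$ is normal. The adjoint $B^*$ acts by $\overline\lambda$ on each complex eigenspace $V_\lambda$ of $B$. Since $\omega(V_\lambda,V_\mu)=0$ unless $\lambda+\mu=0$, also $B^*\in\spg(V,\omega)$. Writing $\omega=(T\cdot,\cdot)$, we thus have $TB=-B^*T$ and $TB^*=-BT$. So $B$ commutes with $T^2$, and hence with $L:=(-T^2)^{1/2}$. The inner product $(L\cdot,\cdot)$ is compatible with $\omega$ because $(L^{-1}T)^2=-I$, and the adjoint of $B$ with respect to it is still $B^*$.

(b) We use induction on $\dim V$. Let $m\geq0$ be maximal with $B^m\ne0$ and put
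$$
\beta_j(x,y):=\omega(x,B^jy), \qquad\mbox{so that}\qquad \beta_j(y,x)=(-1)^{j+1}\beta_j(x,y).
$$
The form $\beta_m$ is nondegenerate on any complement $W$ of $\Ker B^m$.

We can choose $W$ so that $\beta_j|_W=0$ for all $j<m$. Indeed, suppose that $j<m$ is the largest index for which this fails. Define $C:W\to W$ by $\beta_m(x,Cy)=-\unm\beta_j(x,y)$. The vectors $\tilde x=x+B^{m-j}Cx$, $x\in W$, form another complement of $\Ker B^m$, and for $i\geq j$,
$$
\beta_i(\tilde x,\tilde y)=\beta_i(x,y)+\beta_{m+i-j}(x,Cy)+(-1)^{i+1}\beta_{m+i-j}(y,Cx).
$$
This equals $\beta_i(x,y)$ if $i>j$ and vanishes if $i=j$. So at most $m$ such corrections give the required $W$.

The form $\beta_m|_W$ is symmetric or skew, so in a Sylvester or Darboux basis $\{w_r\}$ of $W$ its matrix is orthogonal. Set
$$
f_{i,r}:=\sqrt{\frac{(m-i)!}{i!}}\;B^iw_r, \qquad 0\leq i\leq m.
$$
Then $\omega(f_{i,r},f_{j,s})$ equals $(-1)^i\beta_m(w_r,w_s)$ if $i+j=m$, and $0$ otherwise. These numbers again form an orthogonal matrix. Hence the $f_{i,r}$ are a basis of a $B$-invariant symplectic subspace $V_1$, and declaring them orthonormal defines an inner product on $V_1$ compatible with $\omega$. In this basis, with $f_{m+1,r}=0$,
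$$
Bf_{i,r}=\sqrt{(i+1)(m-i)}\,f_{i+1,r}, \qquad [B,B^t]f_{i,r}=(2i-m)f_{i,r},
$$
so $[B,[B,B^t]]=-2B$ on $V_1$. The $\omega$-complement of $V_1$ is also $B$-invariant. Apply the induction hypothesis to it and declare the two summands orthogonal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (i) and (ii)]
Let $A=\Diag(a,B)$ be semisimple or nilpotent. Replace $g|_{\ngo_1}$ by the inner product of Lemma \ref{exist}, keeping $e_1,e_{2n}$ orthonormal and orthogonal to $\ngo_1$. The new metric is compatible with $\omega$ and still has $v=0$. In the semisimple case $A$ becomes normal. In the nilpotent case $a=0$ and $[A,M]=-2A$, so $E$ is both parallel and orthogonal to $A$. Either way $E=0$, and Lemma \ref{critlem} gives an algebraic soliton. The two criteria in (i) are sufficient by Lemma \ref{critlem} and necessary by Proposition \ref{nec}.

For (ii), suppose that $A$ is not nilpotent and that $G_A$ carries a SCF-soliton. By the first paragraph of Section \ref{aa}, this soliton is described by a matrix \eqref{formA}, possibly with $v\ne0$, which is conjugate to a nonzero multiple of $A$. That matrix is normal by Proposition \ref{nec}, (a). Therefore $A$ is semisimple.
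\end{proof}

\section{Further remarks}\label{further}

We first remove the hypothesis $v=0$ from part (iv).

\begin{proposition}\label{immortal}
Every left-invariant SCF solution on an almost abelian Lie group has $T_+=\infty$.
\end{proposition}

\begin{proof}
Let $A(t)$ be the operator attached to $(\omega(t),g(t))$ in Section \ref{aa}, and let $e^{2n}$ be the covector dual to $e_{2n}$ at time $0$. As endomorphisms of $\ngo$, $A(t)=\pm|e^{2n}|_{g(t)}A_0$, so $|A(t)|^2=|e^{2n}|^2_{g(t)}|A_0|^2_{g(t)}$. Differentiating the two factors by means of \eqref{SCFQ} and \eqref{k}, and using Lemma \ref{keylem}, we get
$$
(|A|^2)'=-2k|A|^2-2\la M,Q_\ngo\ra\leq0.
$$
As $Q$ is quadratic in $A$, its $g(t)$-norm is at most a constant $C$ for $t\geq0$. Hence $e^{-2Ct}g(0)\leq g(t)\leq e^{2Ct}g(0)$, and the solution cannot leave every compact set of compatible pairs in finite time.
\end{proof}

Next, the criteria in part (i) remain valid if solitons are allowed to move by arbitrary diffeomorphisms, as in the introduction of \cite{LW}.

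\begin{proposition}
Let $v=0$ and let $A_0\ne0$ be semisimple or nilpotent. If the solution starting at $(G_{A_0},\omega,g)$ moves by scaling and diffeomorphisms, then $E(A_0)=0$.
\end{proposition}

\begin{proof}
The proof of Proposition \ref{nec}, (b) covers the nilpotent case. Suppose that $A_0$ is semisimple and not normal. From
$$
\tr P=-2a^2, \qquad R=-2k, \qquad |\Ricci|^2=\unc|M|^2+2k(2k-a^2)
$$
and self-similarity, we get $|M|=\gamma k$ for a constant $\gamma>0$. Since $4k=2a^2+\tr A^2+|A|^2$, equations \eqref{ODE2}--\eqref{norm} give
$$
k'=-2k^2-\unc|M|^2, \qquad (|M|^2)'=-4k|M|^2-2|[A,M]|^2.
$$
Differentiating $|M|^2=\gamma^2k^2$ now yields $4|[A,M]|^2=\gamma|M|^3$.

For $t\geq0$, the matrix $X=A/\rho$ is bounded and conjugate to $A_0$. The semisimple operator $\ad X$ is thus inverted on its image, which contains $M$, by a fixed polynomial in $\ad X$. So $|[A,M]|\geq\delta\rho|M|$, and therefore $|M|\geq\varepsilon\rho^2$, for some constants $\delta,\varepsilon>0$. It follows that
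$$
(k/\rho^2)'=-|M|^2/(4\rho^2)\leq-\unc\varepsilon^2\rho^2.
$$
This contradicts $k>0$, because $\rho\geq|A|/|A_0|$ and $\int_0^\infty|A|^2=\infty$.
\end{proof}

\begin{remark}\label{ancient}
The statement of \cite[Theorem 1.2]{LW}, on an $8$-dimensional example, needs a correction. The solutions there called ancient are governed by the system (see \cite[Section 6.3]{LW})
$$
a'=-\tfrac{13}{4}a^3+\tfrac32ab^2+\tfrac34b^4/a, \qquad b'=-\unm a^2b+3b^3-\unm b^5/a^2, \qquad a,b>0.
$$
For $x=b^2/a^2$ one finds $x'=\unm a^2x(11-5x)(1+x)$. Away from the soliton ray $x=11/5$, the positive function $y=a^{-2}(5x-11)^{-2}$ satisfies
$$
y'=\frac{7x^2+4x+13}{2(5x-11)^2}\geq\frac1{20},
$$
which forces $T_->-\infty$. The only ancient members of that family are thus the shrinking solitons.
\end{remark}

\end{document}
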